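\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\,{\rm tr}\,}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Rc}{\check{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Linear growth of entanglement in an interacting spin chain from its Lax structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that entanglement grows linearly in an interacting, translation invariant spin chain with a time-independent Hamiltonian. When the $XXZ$ chain of small anisotropy starts from a random product state, the mean von Neumann entropy of a half chain, averaged over $0\le t\le T$, is at least $cT$. The proof combines the Lax structure of the model with a general inequality between the entanglement of evolved product states and that of the evolution operator. This inequality holds for every nearest-neighbour chain, including the Hubbard model.
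\end{abstract}

\maketitle

{\em Introduction.--}
A Lax structure can make a state far from equilibrium remarkably simple. The steady states of the maximally driven $XXZ$ chain \cite{prosen11} and of the Hubbard chain \cite{pp15} are matrix products whose bond dimension is polynomial in the length. Auxiliary lines of the same kind have recently given the spin transport exponents of the $XXZ$ chain \cite{takasan}. It is natural to ask whether integrability also keeps the time-dependent state of an isolated chain simple \cite{pz07}.

The accepted answer is no. Entanglement is expected to grow linearly after a quench \cite{cc05}, so that matrix product states need exponentially large bond dimension \cite{schuch}. For interacting integrable chains the slope is predicted by the quasiparticle picture \cite{ac17} and by space-time duality \cite{duality}. Linear growth has been established for free fermions \cite{schuch,fc08}, for dual-unitary circuits \cite{bkp19,foligno}, for the Rule 54 automaton \cite{rule54} and for models of random circuits \cite{nahum}. A lower bound on operator entanglement is known for automata of nonzero index \cite{gong}, but Hamiltonian flows have index zero. For generic Hamiltonians a volume law at late times has been obtained \cite{lee}, which is a different question from the rate of growth. We know of no published proof of linear growth for the $XXZ$ chain at any nonzero interaction.

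Here we give such a proof for weak interaction and random product states. The interaction is fixed while time goes to infinity, so the result lies outside time-dependent perturbation theory. We first show, for an arbitrary chain, that the evolution operator cannot become linearly entangled unless product states do too. Such a relation is expected from the membrane picture of chaotic systems \cite{jonay}. It fails for a circuit of swap gates, and our proof uses the continuity of time. We then bound the entanglement of the $XXZ$ evolution operator by means of its Lax operator. For the Hubbard chain we obtain only the first step.

Consider $n$ sites with local space $\mathbb{C}^d$ and a Hamiltonian
\begin{equation}
H=\sum_{x=1}^{n-1}h_{x,x+1},\qquad \Vert h_{x,x+1}\Vert\le 2 .
\label{eq:H}
\end{equation}
The norm bound only fixes the unit of time. The Hubbard chain in the ladder form of Ref.~\cite{pp15} has $d=4$. The $XXZ$ chain, or spinless Hubbard chain, has $d=2$ and
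\begin{equation}
h=\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+ +\tfrac{\Delta}{2}\,\sigma^{\rm z}\otimes\sigma^{\rm z}.
\label{eq:xxz}
\end{equation}
Cut the chain into $L=\{1,\ldots,y\}$ and its complement $L'$. Let $\bar S(t)$ be the mean entropy of $L$ in the state $e^{-\ii Ht}\ket{\phi_1}\otimes\cdots\otimes\ket{\phi_n}$, where the $\phi_x$ are independent and uniform on the unit sphere.

The {\em Choi state} of a unitary is obtained by maximally entangling each site $x$ with a copy $Q_x$ and applying the unitary to the chain. In the Choi state of $e^{-\ii Ht}$ put
\begin{equation}
F_x(t)=S(Q_{\le x}L),\qquad F(t)=F_y(t).
\end{equation}
Thus $F$ is the operator entanglement \cite{zanardi} of the evolution.

Entropies are in bits, and $S(A|B)=S(AB)-S(B)$. We use strong subadditivity \cite{lr73} and its standard consequences. We also use the following form of the Alicki--Fannes--Winter bound \cite{winter}: for two states of $AB$ at trace distance at most $\epsilon$,
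\begin{equation}
|S(A|B)_\rho-S(A|B)_{\rho'}|\le C\epsilon^{3/4}\log\dim A .
\label{eq:afw}
\end{equation}
Constants $C$ may change from line to line and depend only on $d$.

{\em Product states and the evolution operator.--}
We begin with the general inequality.

\smallskip
\noindent
{\em Theorem 1:} There is $c_d>0$, depending only on $d$, such that every chain (\ref{eq:H}) satisfies
\begin{gather}
F(t)\ \ge\ \bar S(t)\ \ge\ c_d\sum_{x=1}^{n-1}|\dot F_x(t)|^3,
\label{eq:main1}\\
\int_0^T\bar S(t)\,{\rm d}t\ \ge\ c_d\,\frac{F(T)^4}{T^2}.
\label{eq:main2}
\end{gather}

\noindent
{\em Proof.} Choose independent Haar random bases $Z_x$ of the $Q_x$, and let $X_x$ be their Fourier conjugates. We use the same letters for registers holding the measurement outcomes. Measuring all of $Q$ in the basis $Z$ leaves the chain in an evolved product state. Let $S_Z$ be the entropy of $L$ averaged over the outcomes, and define $S_X$ likewise. Both have expectation $\bar S$. The measurement is local with respect to the cut, so $S_Z\le F$. This is the first inequality in (\ref{eq:main1}).

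The outcomes are uniform and $LL'$ is maximally mixed. Hence $S(Z|L)=n\log d+S_Z-S(L)$ and $S(Q|L)=S(L')-S(L)$, which gives
\begin{equation}
S_Z+S_X=S(Z|L)+S(X|L)-S(Q|L)-n\log d .
\label{eq:slack}
\end{equation}
For each bond define
\begin{equation*}
g_x=S(Z_{x+1}|Z_xQ_{<x}L)-S(Z_{x+1}|Q_{\le x}L),
\end{equation*}
so that $0\le g_x\le\log d$. The chain rule and data processing yield
\begin{align*}
S(Z|L)&\ge\sum_xS(Z_x|Q_{<x}L)+\sum_xg_x,\\
S(X|L)&\ge\sum_xS(X_x|Q_{<x}L).
\end{align*}
The uncertainty relation with quantum memory \cite{berta} states that
\begin{equation*}
S(Z_x|B)+S(X_x|B)\ge\log d+S(Q_x|B).
\end{equation*}
Apply it with $B=Q_{<x}L$ and sum over $x$. Then (\ref{eq:slack}) gives
\begin{equation}
\sum_x g_x\le S_Z+S_X .
\label{eq:sumg}
\end{equation}

Next we show that $g_x$ controls the rate of change of $F_x$. Fix $x$ and keep $B=Q_{<x}L$. For a Hermitian operator $k$ on $Q_xQ_{x+1}$ with $\Vert k\Vert\le C$, let $f_k(s)$ be the entropy $S(Q_xB)$ after applying $e^{-\ii sk}$. In any state,
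\begin{equation*}
S(Q_xB)\ge S(Z_{x+1}Q_xB)-S(Z_{x+1}|Z_xB),
\end{equation*}
and at $s=0$ the two sides differ by $g_x$. If $k$ is diagonal in the basis $Z_xZ_{x+1}$, the right side does not depend on $s$. For such $k$, therefore,
\begin{equation}
f_k(s)\ge f_k(0)-g_x\qquad\text{for all }s.
\label{eq:floor}
\end{equation}

The mean of the states at $s\pm\sigma$ is within $C\sigma^2$ of the state at $s$, and $S(B)$ is constant. Concavity of $S(Q_x|B)$ and (\ref{eq:afw}) thus give
\begin{equation*}
f_k(s+\sigma)+f_k(s-\sigma)-2f_k(s)\le C|\sigma|^{3/2}.
\end{equation*}
The derivative $f_k'(0)=-\tr(\dot\rho\log\rho)$, where $\rho$ is the state of $Q_xB$, exists and is linear in $k$. Indeed, eigenvalues of $\rho$ that vanish at $s=0$ are $O(s^2)$ and do not contribute. Divide $f_k(2\sigma)-2f_k(\sigma)+f_k(0)\le C|\sigma|^{3/2}$ by $2|\sigma|$ and sum over $\sigma=s/2,s/4,\ldots$. This yields
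\begin{equation*}
f_k(s)\le f_k(0)+sf_k'(0)+C|s|^{3/2}.
\end{equation*}
Comparing with (\ref{eq:floor}) and optimizing over $s$, we find $|f_k'(0)|\le Cg_x^{1/3}$ for diagonal $k$.

The Choi state evolves under the transpose $H^T$ acting on $Q$. Only the bond $(x,x+1)$ changes $F_x$ to first order, so $\dot F_x=f'_{h^T}(0)$ with $h=h_{x,x+1}$. The Haar average of dephasing in one basis is the invertible map $O\mapsto(O+\tr O)/(d+1)$. Hence $h^T$ is the average, over the random bases, of operators $k$ that are diagonal in $Z_xZ_{x+1}$ and have norm at most $C$. By linearity and Jensen's inequality, $|\dot F_x|^3\le C\,\mathbb{E}g_x$. Together with (\ref{eq:sumg}) this proves (\ref{eq:main1}).

Finally, $F_x(0)=|x-y|\log d$ and $|F_{x+1}-F_x|\le\log d$. So $F_x(T)-F_x(0)\ge F(T)/2$ whenever $|x-y|\le F(T)/(4\log d)$. There are at least $F(T)/(4\log d)$ such bonds, and they lie in the chain because $F\le2\min(y,n-y)\log d$. For each of them H\"older's inequality gives $\int_0^T|\dot F_x|^3{\rm d}t\ge F(T)^3/(8T^2)$. Summing proves (\ref{eq:main2}). $\square$

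\smallskip
{\em The Lax operator.--}
We now turn to the chain (\ref{eq:xxz}). Put $\Delta=\cos\gamma$ and $q=e^{\ii\gamma}$, with $|\Delta|\le1/2$ and $0<\gamma<\pi$. The six-vertex Lax operator \cite{baxter} is
\begin{equation}
R(\zeta)=\begin{pmatrix}\mathsf a&0&0&0\\0&\mathsf b&\mathsf c&0\\0&\mathsf c&\mathsf b&0\\0&0&0&\mathsf a\end{pmatrix},\quad
\begin{aligned}\mathsf a&=q-q^{-1}\zeta^2,\\ \mathsf b&=1-\zeta^2,\\ \mathsf c&=(q-q^{-1})\zeta.\end{aligned}
\end{equation}
Let $\Pi$ be the swap of two qubits and $\Rc(u)=\Pi R(e^{-u})/\mathsf a$. For real $u$ this gate is unitary. It obeys $\Rc(0)=1$, $\Rc(-u)=\Rc(u)^{-1}$ and
\begin{gather}
\Rc_{12}(v)\Rc_{23}(u+v)\Rc_{12}(u)=\Rc_{23}(u)\Rc_{12}(u+v)\Rc_{23}(v),\nonumber\\
\Rc'(0)=-\ii\,(h-\Delta/2)/\sin\gamma .
\label{eq:ybe}
\end{gather}

A {\em word} $w=(w_1,\ldots,w_\ell)$ assigns a real rapidity to each of $\ell$ qubits. Represent the exchange of two adjacent letters by $\Rc_{j,j+1}(w_j-w_{j+1})$. By the relations above, the product of gates along a sequence of exchanges depends only on the resulting permutation. Permutations that fix the word act trivially, as one sees by bringing equal letters together and using $\Rc(0)=1$. So every rearrangement $w'$ of $w$ defines a unique unitary $U_{w\to w'}$.

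Write $[w]=\sum_je_{w_j}$ for the formal sum of the letters, and $W(A,B)=U_{AB\to BA}$ for words $A,B$. The input of $W(A,B)$ is cut after $A$ and its output after $B$. Let $\NN(A,B)$ be the supremum of the increase of entanglement across the cut under $W(A,B)$, over pure states with arbitrary ancillas on both sides. If $W(A,B)$ acts on $\ell$ qubits and is changed by $\epsilon$ in norm, then by (\ref{eq:afw}) this supremum changes by at most $C\ell\epsilon^{3/4}$.

\smallskip
\noindent
{\em Lemma 1:} Cut a word $w$ and a rearrangement $w'$ after initial segments $w_L$ and $w_L'$. In the Choi state of $U_{w\to w'}$, the joint entropy of the copies of $w_L$ and the outputs $w_L'$ depends only on $\mm=[w_L]-[w_L']$. Call it $E(\mm)$. It is invariant under a common shift of all rapidities, $E(0)=0$, and
\begin{gather}
|E(\mm+e_u)-E(\mm)|\le1,\label{eq:lip}\\
E(\mm+e_u)+E(\mm-e_u)\ge2E(\mm),\label{eq:conv}\\
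E(\mm+[A]-[B])\le E(\mm)+\NN(A,B).\label{eq:cap}
\end{gather}

\noindent
{\em Proof.} Reordering letters on one side of a cut does not change the entropy. So we may take $w=DA|BD'$ and $w'=DB|AD'$, where $[A]$ and $[B]$ are the positive and negative parts of $\mm$. Then $U_{w\to w'}=1\otimes W(A,B)\otimes1$, and $D,D'$ contribute nothing. Shift invariance holds because the gates depend only on differences.

Now realize $\mm$ by words that both have the letter $u$ directly after the cut. Adding that input copy to the left side gives $E(\mm+e_u)$, adding that output gives $E(\mm-e_u)$, and adding both gives $E(\mm)$. This proves (\ref{eq:lip}), and (\ref{eq:conv}) is strong subadditivity. For (\ref{eq:cap}), realize $\mm$ with an output word that reads $A|B$ at the cut, and apply $W(A,B)$. $\square$

\smallskip
The quantity $2N-E(Ne_u-Ne_0)$ measures how much information two bundles of $N$ lines exchange when they cross. Our next aim is to show that it decays quickly with their rapidity difference. We truncate a Taylor series, as is done in proofs of area laws \cite{aklv}, and count the surviving operators by the usual Poincar\'e--Birkhoff--Witt argument (see, e.g., Ref.~\cite{gow}).

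At $\Delta=0$ the gate is free. Regard down spins as fermions and let $\Gamma$ denote second quantization. Then $\Rc(u)$ is $\Gamma$ of the matrix
\begin{equation}
\begin{pmatrix}\kappa&-\ii\beta\\-\ii\beta&\kappa\end{pmatrix},\quad
\kappa=\frac{2\zeta}{1+\zeta^2},\quad\beta=\frac{1-\zeta^2}{1+\zeta^2},
\label{eq:free}
\end{equation}
where $\zeta=e^{-u}$, so $\kappa={\rm sech}\,u$ and $\beta=\tanh u$.

\smallskip
\noindent
{\em Lemma 2:} There is an absolute constant $C_0$ with the following property. For each integer $m\ge1$, and all $|\Delta|$ below a threshold depending on $m$,
\begin{equation}
2N-E(Ne_{m\ln4}-Ne_0)\le C_0\sqrt m\,4^{-m}N+o(N)
\label{eq:pbw}
\end{equation}
as $N\to\infty$ through multiples of $4^m$.

\smallskip
\noindent
{\em Proof.} Put $M=4^m$. Let $T_j(\zeta)=R_{jN}(\zeta)\cdots R_{j1}(\zeta)$ be the monodromy of line $j$ of the first bundle through the second, and let $\RR_N=T_1\cdots T_N$. The unitary defining the entropy in (\ref{eq:pbw}) is $\RR_N(1/M)/\mathsf a^{N^2}$, followed by the swap of the bundles.

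Let $Q$ be the copy of the first bundle, and $L,L'$ the left and right outputs. Weak monotonicity gives
\begin{equation*}
S(QL)+S(QL')\ge S(L)+S(L')=2N .
\end{equation*}
So the left side of (\ref{eq:pbw}) is at most $S(QL')$, which is the operator entanglement of $\RR_N/\mathsf a^{N^2}$ between the two bundles. We bound it in three steps.

(i) {\em Counting.} Write $t_\alpha(\zeta)=\sum_rt^{(r)}_\alpha\zeta^r$, $\alpha=1,\ldots,4$, for the entries of $T$. They act on the second bundle. The Yang--Baxter equation gives
\begin{equation*}
T_1(\eta)T_2(\xi)=G\,T_1(\xi)T_2(\eta)\,G^{-1},\qquad G=\Pi R(\xi/\eta).
\end{equation*}
Expand $G^{\pm1}$ in powers of $\xi/\eta$. Their constant terms are $\Pi$ times diagonal matrices. The coefficient of $\eta^s\xi^r$ therefore expresses $t^{(s)}_\alpha t^{(r)}_{\alpha'}$ as a multiple of $t^{(r)}_{\alpha'}t^{(s)}_\alpha$ plus products of degrees $(r-k,s+k)$ with $k\ge1$.

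For $s\ge r$ these extra terms have the same total degree and a strictly larger sum of squared degrees. By downward induction on that sum, every product of the $t^{(r)}_\alpha$ is a combination of products of the same total degree that are ordered by $(r,\alpha)$. The $t^{(0)}_\alpha$ are functions of the total magnetization. The remaining factors are labelled by partitions with four colours, of which at most $2^{C\sqrt J}$ have size $\le J$. Hence the Taylor polynomial of $\RR_N$ of degree $J$ has operator Schmidt rank at most $(N+1)2^{C\sqrt J}$.

(ii) {\em Norm.} We claim that
\begin{equation}
\Vert\RR_M(\zeta)\Vert\le M^{C}\qquad\text{for }|\zeta|=2/M .
\label{eq:norm}
\end{equation}
By continuity it suffices to prove this at $\Delta=0$. There $|\mathsf a|^{M^2}\le C$, so we need only bound $\Vert\Gamma(\mathsf w)\Vert$, where $\mathsf w$ is the one-particle matrix of the $M\times M$ rectangle. Note that $\Vert\Gamma(\mathsf w)\Vert\le\exp\Vert\mathsf w-1\Vert_1$.

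Multiply the amplitudes on the edges by suitable powers of $\ii$. By (\ref{eq:free}), each crossing then maps the amplitudes $(\mathsf x,\mathsf y)$ of its two lines to $(\beta\mathsf x+\kappa\mathsf y,\beta\mathsf y-\kappa\mathsf x)$. One $\mathsf y$-line acts on the vector of all $\mathsf x$-amplitudes by
\begin{equation*}
\mathsf x\mapsto Y\mathsf x+\kappa\,\mathsf y\,v,\qquad Y=\beta-\kappa^2V,
\end{equation*}
where $v_j=\beta^{j-1}$, and $V_{jl}=\beta^{j-l-1}$ for $j>l$ and zero otherwise.

We have $|\kappa|\le C/M$ and $|\beta-1|\le C/M^2$. Dyadic splitting of a triangle into rank-one blocks gives $\Vert V\Vert_1\le CM\log M$. Hence $\Vert Y-1\Vert\le C/M$ and $\Vert Y-1\Vert_1\le C(\log M)/M$. The $\mathsf{xx}$ block of $\mathsf w$ is $Y^M$, and $\Vert Y^M-1\Vert_1\le C\log M$.

The $\mathsf{xy}$ block has columns
\begin{equation*}
\kappa Y^{M-j}v=\kappa\sum_k\binom{M-j}{k}(Y-1)^kv .
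\end{equation*}
Its $k$th term has rank one and norm at most $C^{k+1}/k!$, so this block has bounded trace norm. The other two blocks follow by exchanging the roles of the lines. This proves (\ref{eq:norm}).

(iii) {\em Truncation.} The operator $\RR_N$ is a product of $(N/M)^2$ copies of $\RR_M$. By (\ref{eq:norm}) and Cauchy's estimate, its Taylor polynomial of degree $J$ at $\zeta=1/M$ has error at most $2^{-J}M^{CN^2/M^2}$. At this point $|\mathsf a|\ge1-M^{-2}$. With $J=\lceil C'mN^2/M^2\rceil+N$ and $C'$ a large absolute constant, the error for the normalized unitary is at most $2^{-N}$. Step (i) and (\ref{eq:afw}) give $S(QL')\le C\sqrt J+o(N)$, which is (\ref{eq:pbw}). $\square$

\smallskip
We also need to recognize gates that move information in essentially one direction. For $-1\le s\le1$ define the Poisson kernel
\begin{equation}
P_u(s)=\frac1{\cosh2u-s\sinh2u}.
\end{equation}
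Let $|A|$ be the length of a word and $A^K$ its $K$-fold repetition.

\smallskip
\noindent
{\em Lemma 3:} Suppose that $\sum_{a\in A}P_a>\sum_{b\in B}P_b$ on $[-1,1]$, counting letters with multiplicity. Then for all large $K$, and all $|\Delta|$ below a threshold depending on $A,B,K$,
\begin{equation}
\NN(A^K,B^K)\le K(|A|-|B|)+1 .
\label{eq:chiral}
\end{equation}

\noindent
{\em Proof.} First let $\Delta=0$. In the Hardy space $H^2$ of the unit disc define
\begin{equation*}
\mathfrak b_u=\frac{z-\tanh u}{1-z\tanh u},\qquad \mathfrak k_u=\frac{{\rm sech}\,u}{1-z\tanh u},
\end{equation*}
and put $\mathfrak b_w=\prod_j\mathfrak b_{w_j}$. The functions $\ii^{\,j}\mathfrak b_{w_1}\cdots\mathfrak b_{w_{j-1}}\mathfrak k_{w_j}$ form the Takenaka--Malmquist orthonormal basis of $\KK_w=H^2\ominus\mathfrak b_wH^2$. We have
\begin{equation*}
\langle\mathfrak k_a,\mathfrak k_b\rangle={\rm sech}(a-b),\qquad
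\langle\mathfrak k_a,\mathfrak b_b\mathfrak k_a\rangle=\tanh(a-b).
\end{equation*}
So exchanging adjacent letters $a,b$ changes coordinates by the matrix (\ref{eq:free}) with $u=a-b$. Consequently $W(A^K,B^K)=\Gamma(\mathsf w)$, where $\mathsf w$ is a change of basis. The left input modes span $\KK_{A^K}$, and the left output modes span $\KK_{B^K}$.

At $z=e^{\ii k}$ the radial derivative of $\ln|\mathfrak b_u|$ is $P_u(\cos k)$. By hypothesis, $\varphi=\mathfrak b_A/\mathfrak b_B$ is thus analytic in a thin annulus $r\le|z|\le1$, with $|\varphi|\le\rho<1$ on $|z|=r$. Every $g\in\KK_{B^K}$ has boundary values $\mathfrak b_B^K\overline{z\tilde g}$, where $\tilde g\in H^2$ and $\Vert\tilde g\Vert=\Vert g\Vert$. For $f\in H^2$, moving the contour to $|z|=r$ gives
\begin{equation*}
|\langle g,\mathfrak b_A^Kf\rangle|=\Bigl|\oint\frac{{\rm d}z}{2\pi}\,\varphi^Kf\tilde g\Bigr|\le\rho^K\Vert f\Vert\,\Vert g\Vert .
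\end{equation*}
So every unit vector of $\KK_{B^K}$ is within $\rho^K$ of $\KK_{A^K}$.

It follows that $\mathsf w$ is within $C\rho^K$ of a unitary $\mathsf w'$ whose left output modes lie in the span of the left input modes. Then $\Gamma(\mathsf w')$ is a unitary on the left input qubits followed by a unitary on the right output qubits. The only change of entanglement comes from moving the cut across $K(|A|-|B|)$ qubits. Moreover,
\begin{equation*}
\Vert\Gamma(\mathsf w)-\Gamma(\mathsf w')\Vert\le CK(|A|+|B|)\rho^K .
\end{equation*}
For large $K$ this proves (\ref{eq:chiral}) with $1/2$ in place of $1$. At fixed $K$ the gate is continuous in $\Delta$, which completes the proof. $\square$

\smallskip
The last lemma connects words with continuous time through the integrable Trotterization \cite{vzp}. From now on $n=2r$ and $y=r$.

\smallskip
\noindent
{\em Lemma 4:} The limit $F_\infty(t)=\lim_{r\to\infty}F(t)$ exists. For $0<\theta\le1$ and every integer $\ell\ge1$,
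\begin{equation}
E(\ell e_\theta-\ell e_0)\le F_\infty(\ell\theta/\sin\gamma)+C\ell\theta^{3/2}.
\label{eq:trotter}
\end{equation}

\noindent
{\em Proof.} Take any time-dependent nearest-neighbour Hamiltonian of bounded strength, restricted to the $2r$ sites nearest the cut. Up to unitaries on the two sides, its evolution is the operator $V_r$ generated by the central bond in the interaction picture. The Lieb--Robinson bound \cite{lrbound} gives $\Vert V_{r+1}-V_r\Vert\le(Ct)^r/r!$. By (\ref{eq:afw}) the operator entanglement converges as $r\to\infty$, uniformly in the time dependence.

Apply this to a brickwork circuit of $2\ell$ layers of gates $\Rc(\theta)$, with $t=\ell\theta/\sin\gamma$. For $r\ge\ell$, the circuit differs from the diamond $W(\theta^\ell,0^\ell)$ by gates on one side of the cut, applied before or after it. For fixed $r$ and $t$, the circuit tends to $e^{-\ii Ht}$ up to a phase as $\theta\to0$, by (\ref{eq:ybe}) and Trotter's formula. Uniformity lets us exchange the limits, so
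\begin{equation}
\lim_{k\to\infty}E\bigl(2^k\ell\,(e_{\theta/2^k}-e_0)\bigr)=F_\infty(\ell\theta/\sin\gamma).
\label{eq:limit}
\end{equation}

Next put $\phi=\theta/2$. The gate $W((0,\theta),(\phi,\phi))$ equals
\begin{equation*}
\Rc_{23}(\phi)^{-1}\Rc_{12}(-\phi)\Rc_{34}(\phi)\Rc_{23}(\phi).
\end{equation*}
It is within $C\theta^2$ of $\Rc_{12}(-\phi)\Rc_{34}(\phi)$, which does not cross the cut. Its $\NN$ is therefore at most $C\theta^{3/2}$. Using (\ref{eq:cap}) $\ell$ times,
\begin{equation*}
E\bigl(\ell(e_\theta-e_0)\bigr)\le E\bigl(2\ell(e_{\theta/2}-e_0)\bigr)+C\ell\theta^{3/2}.
\end{equation*}
Iterating, the errors form a geometric series, and (\ref{eq:limit}) gives (\ref{eq:trotter}). $\square$

\smallskip
{\em Linear growth in the $XXZ$ chain.--}
We can now prove the main result. The idea is that slow growth of $F_\infty$ would let two bundles exchange a fraction $(3/11)^m$ of their information at rapidity difference $m\ln4$. Lemma~2 allows only about $(1/4)^m$.

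\smallskip
\noindent
{\em Theorem 2:} There are $\Delta_0,c>0$ such that, for the $XXZ$ chain with $|\Delta|\le\Delta_0$ and for all sufficiently large $T$,
\begin{equation}
\liminf_{r\to\infty}\ \frac1T\int_0^T\bar S(t)\,{\rm d}t\ \ge\ cT .
\label{eq:linear}
\end{equation}

\noindent
{\em Proof.} Since $3/11>1/4$, we can fix $m$ such that
\begin{equation}
\delta=2(3/11)^m-C_0\sqrt m\,4^{-m}>0 .
\end{equation}

Put $\lambda=\ln2$, so that $P_{\pm\lambda}(s)=8/(17\mp15s)$. We claim that
\begin{equation}
\psi(s)=\frac8{17-15s}-\frac3{17+15s}-1.3\,s>0
\label{eq:psi}
\end{equation}
on $[-1,1]$. For $s\ge0$ put $\omega=17-15s$. The first and third terms add up to
\begin{equation*}
\frac8\omega+\frac{13\,\omega-221}{150}\ge2\sqrt{\frac{104}{150}}-\frac{221}{150}>0.19>\frac3{17},
\end{equation*}
and the second term is at least $-3/17$. For $s\le0$ we have $\psi\ge1/4-3/(17+15s)-1.3\,s$. This lower bound is concave and is positive at both $s=0$ and $s=-1$. So (\ref{eq:psi}) holds.

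For an integer $p$ put $\theta=5.2/p$. Let $A$ consist of eight letters $\lambda$ and $p$ letters $0$. Let $B$ consist of three letters $-\lambda$ and $p$ letters $\theta$. Since $\partial_uP_u|_{u=0}=2s$, as $p\to\infty$ we have, uniformly in $s$,
\begin{equation*}
\sum_{a\in A}P_a-\sum_{b\in B}P_b\ \longrightarrow\ 8\psi .
\end{equation*}
Fix $p$ so large that this difference is positive and that the constant in (\ref{eq:trotter}) obeys $Cp\theta^{3/2}\le\delta$. Then fix $K\ge1/\delta$ for which Lemma~3 holds. Finally choose $\Delta_0$ below the thresholds of Lemmas~2 and 3.

Let $\nu$ be a multiple of $4^mK$, and put $N=8\nu$ and $t_\nu=5.2\,\nu/\sin\gamma$. We have the identity
\begin{equation*}
8\nu e_\lambda-3\nu e_{-\lambda}=\nu p\,(e_\theta-e_0)+\nu([A]-[B]).
\end{equation*}
Apply (\ref{eq:cap}) and (\ref{eq:chiral}) $\nu/K$ times, and then (\ref{eq:trotter}). This gives
\begin{equation}
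E(8\nu e_\lambda-3\nu e_{-\lambda})\le5\nu+\mathcal E,\quad \mathcal E=F_\infty(t_\nu)+2\delta\nu .
\label{eq:link}
\end{equation}
By shift invariance, (\ref{eq:link}) holds for any two rapidities that differ by $\ln4$.

Write $\epsilon_j=e_{j\ln4}$ and $E_j=E(N\epsilon_j-N\epsilon_0)$. By (\ref{eq:conv}), the function $k\mapsto E(N\epsilon_{j+1}-N\epsilon_0+k\epsilon_j)$ is convex on the integers. Since $0=\frac3{11}N+\frac8{11}(-3\nu)$,
\begin{align*}
E_{j+1}&\le\tfrac3{11}E(N\epsilon_{j+1}+N\epsilon_j-N\epsilon_0)\\
&\quad+\tfrac8{11}E(N\epsilon_{j+1}-3\nu\epsilon_j-N\epsilon_0)\\
&\le\tfrac3{11}(N+E_j)+\tfrac8{11}(N+5\nu+\mathcal E).
\end{align*}
In the last line we used (\ref{eq:lip}) to remove $N\epsilon_{j+1}$ from the first term and $-N\epsilon_0$ from the second, and then (\ref{eq:link}). Equivalently,
\begin{equation}
2N-E_{j+1}\ge\tfrac3{11}(2N-E_j)-\tfrac8{11}\mathcal E .
\end{equation}
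As $E_0=0$, induction gives $2N-E_m\ge2N(3/11)^m-\mathcal E$. Comparison with Lemma~2 yields $\mathcal E\ge8\delta\nu-o(\nu)$. For large $\nu$, therefore,
\begin{equation}
F_\infty(t_\nu)\ge5\delta\nu\ge\tfrac12\delta\,t_\nu .
\end{equation}
For large $T$ choose $\nu$ with $T/2\le t_\nu\le T$, and apply (\ref{eq:main2}) on $[0,t_\nu]$. This proves (\ref{eq:linear}). $\square$

\smallskip
{\em Discussion.--}
Every product state obeys $S(t)\le Ct$ \cite{bravyi}, so the order of growth in (\ref{eq:linear}) is exact. The same bound shows that a random product state reaches entropy of order $T$ before time $T$ with probability bounded away from zero. By the argument of Ref.~\cite{schuch}, following such a state with a matrix product to a small fixed accuracy requires a bond dimension exponential in $T$. The Lax structure that makes the driven steady state simple thus also proves that the isolated time evolution is not.

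Several things are left open. The threshold $\Delta_0$ is not explicit, and the isotropic point is not covered. Theorem~2 concerns averages over initial states and over time. It does not treat a particular state such as the N\'eel state, and it does not give the slope predicted in Ref.~\cite{ac17}.

For the Hubbard chain, Theorem~1 holds at every coupling and reduces the problem to the linear growth of operator entanglement. We have not proved that growth. Our argument repeats the single estimate (\ref{eq:link}) along the rapidity axis, and this needs an $R$-matrix of difference form, which Shastry's \cite{shastry} is not. It would be interesting to know whether the representation parameter of the Lax operator of Ref.~\cite{pp15} can supply a substitute for the missing shift symmetry.

\end{document}
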